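# Dispersive representation of the Kπ form factors allowing for zeros, and exact bounds on f₊(0)|V_us| from τ → Kπν_τ and K_ℓ3 decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dispersive analyses of τ → Kπν_τ and K_ℓ3 decays assume that the Kπ form factors have no zeros and use a model for the inelastic phase. We replace both assumptions by the measured modulus, an upper bound at high energy, and one inequality on the phase at a single energy. All form factors compatible with this input are obtained in closed form. The remaining unknown function is analytic far beyond the inelastic threshold, even when complex zeros are present. This leads to necessary and sufficient bounds on f₊(0)|V_us| and to two-sided bounds on the inelastic phase. In an analytic test case, the interval for f₊(0)|V_us| is about 3.5 times narrower than the best one possible without the phase inequality. For the scalar form factor, we also give the optimal treatment of the usual phase band. No fit to data is performed.

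## 1. INTRODUCTION

The unitarity of the first row of the CKM matrix is one of the sharpest indirect tests of the Standard Model (SM). The product f₊(0)|V_us| can be measured in K_ℓ3 decays and, independently, in τ → Kπν_τ [1]. The second determination requires continuing the vector form factor from the resonance region to s = 0.

Building on Refs. [2,3], Bernard, Boito and Passemar [4] proposed to do this with three times subtracted phase representations. They assume that the form factors have no zeros. The vector phase is taken from a two-resonance model, and both phases are varied in the band π ± π at high energy. This programme was completed in Refs. [5,6], the latter finding f₊(0)|V_us| = 0.2163(14) with K_ℓ3 constraints. More recent work uses conformal series with explicit resonance poles [7,8] or, for the pion, coupled-channel models [9]. The result then depends on the model or on the truncation.

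Two methods avoid a model for the inelastic phase.

- Phase–modulus representations [10,11] reconstruct it from the measured modulus. The zeros must be absent or known.
- Unitarity bounds [12,13] allow for zeros. However, they use the inelastic modulus only through an integral, and they leave the inelastic phase undetermined.

In this work we obtain the advantages of both. Once the measured modulus is divided out, the form factor behaves like an elastic S-matrix element with an increasing phase. Every zero adds to this phase, so one upper bound at one energy controls all zeros together.

The tools are classical: Wigner's R-function and the Castillejo–Dalitz–Dyson (CDD) poles [14], the Schur algorithm [15], and moment inequalities [16]. Related bounds are known in optics [17] and in approximation theory [18]. To our knowledge, the representation (7) for a form factor with zeros and the bounds derived from it are new.

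## 2. TESTS OF THE STANDARD MODEL

### 2.1. Extraction of |V_us|

We work in the isospin limit and suppose that radiative corrections have been removed from the data. With $F_{+,0}=|V_{us}|f_{+,0}$, the spectrum is, up to a known constant,

$$
\frac{d\Gamma}{ds}\propto\frac{(1-s/m_\tau^2)^2}{s^{3/2}}\left[\Big(1+\frac{2s}{m_\tau^2}\Big)q_{K\pi}^3|F_+|^2+\frac{3\Delta_{K\pi}^2}{4s}\,q_{K\pi}|F_0|^2\right]. \tag{1}
$$

Here $\Delta_{K\pi}=m_K^2-m_\pi^2$, and $q_{K\pi}$ is the kaon momentum in the Kπ rest frame. The two moduli are separately observable, since the term quadratic in the cosine of the helicity angle involves only $|F_+|^2$ [19].

The quantity of interest is $F_+(0)$. To keep its determination independent of the K_ℓ3 rates, we take from kaon decays only the slope $\lambda_+'=m_\pi^2F_+'(0)/F_+(0)$.

### 2.2. Callan–Treiman theorem

A second test compares $C=f_0(\Delta_{K\pi})/f_+(0)$ with the value $f_K/(f_\pi f_+(0))$ predicted up to a small chiral correction [20]. An extraction of $C$ from τ decays needs a representation of $f_0$ whose error stays small throughout the fitted range. One is given in Section 3.3.

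## 3. DISPERSIVE REPRESENTATION OF THE Kπ FORM FACTORS

### 3.1. Vector form factor

Write $F=F_+$ and choose $s_{K\pi}=(m_K+m_\pi)^2<s_a<s_1\le\Lambda$. Watson's theorem is used below $s_a$, and the modulus is measured up to $\Lambda$. For illustration we take $s_a=1$, $s_1=2.25$ and $\Lambda=25/9$, all in GeV². Define

$$
k=\sqrt{s_a-s},\qquad p=\sqrt{s-s_a}. \tag{2}
$$

The plane cut along $[s_a,\infty)$ becomes the half-plane $\mathrm{Re}\,k>0$, with $k=-ip$ on the upper rim. We require the following.

i) $F$ is real analytic and polynomially bounded in the plane cut along $[s_{K\pi},\infty)$. It is continuous up to the cut for $s<s_1$.

ii) $F(s+i0)e^{-i\delta(s)}$ is real on $[s_{K\pi},s_a]$. Here $\delta$ is the P-wave phase shift, which is Hölder continuous and vanishes at threshold.

iii) $|F|=M$ on $[s_a,s_1)$, and $|F|\le M$ almost everywhere above. The function $\ln M$ is Hölder continuous on $[s_a,s_1]$, measurable, and bounded in modulus by a multiple of $\ln(2+s)$.

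Thus $M$ is the measured modulus below $\Lambda$ and an upper bound above it. The usual phase–modulus solution without zeros [10,11] is

$$
O(s)=\exp\left\{\frac{k}{\pi}\left[\int_{s_{K\pi}}^{s_a}\frac{\delta(t)\,dt}{\sqrt{s_a-t}\,(t-s)}+\int_{s_a}^{\infty}\frac{\ln M(t)\,dt}{\sqrt{t-s_a}\,(t-s)}\right]\right\}. \tag{3}
$$

It has phase $\delta$ below $s_a$ and modulus $M$ above. We set

$$
g=F/O,\qquad g(s+i0)=e^{i\theta(s)}\quad\text{for } s_a\le s<s_1, \tag{4}
$$

with $\theta$ continuous and $\theta(s_a)\in\{0,\pi\}$. If $F$ does not vanish on $[0,s_a]$, then $\theta=\phi_+-\arg O$, where $\phi_+$ is the phase of the form factor. Our last requirement is

iv) the phase excess at $s_1$, taken as a limit from below, is at most one turn:

$$
\theta(s_1)\le 2\pi . \tag{5}
$$

**Representation.** *Let $\mu$ be a finite non-negative measure on $[0,1/s_1]$, let $r_0\ge0$, and put*

$$
R(s)=r_0+(s_a-s)\,S(s),\qquad S(s)=\int\frac{d\mu(v)}{1-sv}. \tag{6}
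$$

*Apart from $F=O$, the functions satisfying i)–iv) are exactly*

$$
F(s)=O(s)\,\frac{R(s)-k}{R(s)+k}. \tag{7}
$$

The zeros of $F$ are the solutions of $R=k$. Whatever their number, the cut of $R$ starts at $s_1$ and not at $s_a$.

The proof has three steps. First, $g$ is real on the elastic cut, so by reflection it is analytic for $\mathrm{Re}\,k>0$. The first term in the exponent of Eq. (3) is bounded, and the real part of the second is the Poisson integral of $\ln M$. Hence $g$ is polynomially bounded. For $N$ large enough, $g/(1+\epsilon k)^N$ is bounded, and its boundary values have modulus at most one. Letting $\epsilon\to0$ gives $|g|\le1$.

Second, if $g\not\equiv1$, the function $W=(1+g)/(1-g)$ has non-negative real part and is real for real $k$. Such functions are exactly those of the form [21]

$$
W(k)=\frac{r_0}{k}+r_1k+k\int_{(s_a,\infty)}\frac{d\tilde\mu(t)}{t-s}, \tag{8}
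$$

with $r_0,r_1\ge0$, $\tilde\mu\ge0$ and $\int d\tilde\mu/t<\infty$. By Stieltjes inversion, $\tilde\mu$ vanishes on any open interval of the cut on which $W$ is continuous and purely imaginary.

Third, $|g|=1$ on $(s_a,s_1)$, so $g$ continues analytically across this interval. If $g$ is not constant, Hopf's lemma and the Cauchy–Riemann equations give

$$
\frac{d\theta}{dp}=-\frac{\partial\ln|g|}{\partial\,\mathrm{Re}\,k}>0. \tag{9}
$$

Together with Eq. (5), this implies $0<\theta<2\pi$ on $(s_a,s_1)$. There $W=i\cot(\theta/2)$ is finite and imaginary, so $\tilde\mu$ is supported on $[s_1,\infty)$. Setting $R=kW$ and $v=1/t$ gives Eqs. (6) and (7), with $r_1$ becoming a point mass at $v=0$. The constant $g=-1$ corresponds to $R=0$.

Conversely, Eq. (6) implies $\mathrm{Re}(R/k)\ge0$, and hence $|g|\le1$. The function $g$ is real below $s_a$. At $s_a$ it tends to $+1$ if $r_0>0$ and to $-1$ otherwise. On $(s_a,s_1)$ it has modulus one and phase

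$$
\theta=2\,\mathrm{arccot}(R/p)\in(0,2\pi). \tag{10}
$$

Conditions i)–iv) follow, which completes the proof.

If Eq. (5) is relaxed to $\theta(s_1)\le2\pi(m+1)$, the same argument adds at most $m$ CDD poles to $R$ in $(s_a,s_1)$. If $M$ is chosen to fall like $1/s$, the short-distance behaviour holds without any sum rule.

**Meaning of condition iv).** We use the canonical factorization of $g$ [15]. For $\theta(s_a)=0$ and no singular inner factor, it gives

$$
\theta(s_1)=\sum_j\alpha_j+\frac{p_1}{\pi}\int_\Lambda^\infty\frac{\ln(M/|F|)\,dt}{\sqrt{t-s_a}\,(t-s_1)}. \tag{11}
$$

Here $p_1=p(s_1)$, and $\alpha_j\in(0,\pi)$ is the angle subtended by the segment $[-ip_1,ip_1]$ at the $j$-th zero in the $k$-plane.

If $\ln(M/|F|)\le L$ above $\Lambda$, the last term is at most

$$
\frac{2L}{\pi}\,\mathrm{artanh}\frac{p_1}{\sqrt{\Lambda-s_a}}\simeq0.774\,L .
$$

A form factor without zeros therefore satisfies iv) even if $M$ overestimates it by a factor of 3000. Any number of zeros is allowed as long as their angles fit into the remainder of $2\pi$. Distant zeros contribute little.

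The condition can also be checked with data. Let $\eta e^{2i\delta}$ be the elastic S-matrix element, and let $r$ be the ratio of the non-Kπ to the Kπ part of the vector spectral function. Unitarity gives the Łukaszuk inequality [22]

$$
(1-\eta)^2+4\eta\sin^2(\phi_+-\delta)\le(1-\eta^2)\,r. \tag{12}
$$

If $\eta>0$ and $r<(1+\eta)/(1-\eta)$ on $[s_a,s_1]$, the sine cannot reach $\pm1$. By continuity, $|\phi_+-\delta|<\pi/2$ there. Condition iv) then holds whenever $\delta(s_1)-\arg O(s_1)\le3\pi/2$.

**High-energy input.** A pointwise bound $M$ is provided by the inclusive spectral function. At its parton-model value it gives $|f_+|^2\le8\,(\sqrt s/2q_{K\pi})^3$.

Local duality can be avoided altogether. The Euclidean correlator gives $\int_\Lambda^\infty w|F|^2dt\le I$, with known $w>0$ and $I$ [12], for which a rough upper limit on $|V_{us}|$ suffices. Above $\Lambda$, choose

$$
M=\max(|F|,M_0),\qquad M_0^2(t)=\frac{I\sqrt{s_a}}{\pi t\sqrt{t-s_a}\;w(t)}. \tag{13}
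$$

Then $O=O_0e^U$, where $O_0$ is computed with $M_0$. By Eq. (3), $U/k$ has the same form as $S$, with a cut starting at $\Lambda$. Since $\max(\ln y,0)\le y^2/2e$,

$$
0\le U(0)\le\frac{1}{2eI}\int_\Lambda^\infty w|F|^2dt\le\frac1{2e},\qquad |U(s_1)|\le\frac{p_1}{\sqrt{s_a}}\,\frac{\Lambda}{\Lambda-s_1}\,U(0)<1.1. \tag{14}
$$

Equation (7) thus holds with the correlator as the only high-energy input, provided $\phi_+(s_1)-\arg O_0(s_1)\le2\pi-1.1$. The price is the additional function $U/k$, which can be approximated in the same way as $S$.

### 3.2. Truncation error

By the characterization (8), applied in the variable $\sqrt{s_1-s}$, a function $S\not\equiv0$ has the form (6) exactly when

$$
u=\sqrt{s_1-s}\;S
$$

is real analytic with positive real part in the plane cut along $[s_1,\infty)$. Choose points $a_1,\dots,a_n<s_1$, where repeated points stand for derivatives, and define

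$$
z(s,a)=\frac{\sqrt{s_1-a}-\sqrt{s_1-s}}{\sqrt{s_1-a}+\sqrt{s_1-s}},\qquad B(s)=\prod_{j=1}^n z(s,a_j). \tag{15}
$$

In GeV units, Schur's algorithm [15] represents every such $u$ as

$$
u=\frac{1+b_1}{1-b_1},\qquad b_j=\frac{\gamma_j+z(s,a_j)\,b_{j+1}}{1+\gamma_j\,z(s,a_j)\,b_{j+1}}. \tag{16}
$$

The real parameters $|\gamma_j|\le1$ are fixed by the values of $u$ at the $a_j$, and $b_{n+1}$ is real analytic and bounded by one. The fraction terminates if some $|\gamma_j|=1$.

Let $u_\pm$ be the functions obtained with $b_{n+1}=\pm1$. We truncate by taking $u_n=\sqrt{u_+u_-}$. This function has positive real part, so every truncation satisfies i)–iv) exactly. For real $s<s_1$, its error obeys

$$
|\ln(u/u_n)|\le2\,\mathrm{artanh}|B(s)|. \tag{17}
$$

To see this, note that $|\mathrm{Im}\ln(u_+/u_-)|<\pi$. The function $\tanh[\tfrac14\ln(u_+/u_-)]$ is therefore bounded by one. It vanishes at the $a_j$, so by Schwarz's lemma it is bounded by $|B|$. For real $s$, Eq. (16) is monotonic in $b_{n+1}$. Hence $u$ lies between $u_+$ and $u_-$, and Eq. (17) follows.

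The functions $[(1+B)/(1-B)]^{\pm1}$ have the same data at the $a_j$. No other prescription based on these data can therefore have a smaller worst-case error on $\ln u$.

Below $s_a$ one has $g=\tanh[\tfrac12\ln(R/k)]$ and $0\le\partial\ln R/\partial\ln S\le1$. Above $s_a$, Eq. (10) gives $|\partial\theta/\partial\ln S|=2p(r_0-R)/(p^2+R^2)\le1+2r_0/p$. Hence

$$
\begin{aligned}
|F-F_n|&\le|O|\,\mathrm{artanh}|B| &&(s<s_a),\\
|\theta-\theta_n|&\le2(1+2r_0/p)\,\mathrm{artanh}|B| &&(s_a<s<s_1).
\end{aligned} \tag{18}
$$

For a uniform bound on $[0,s_b]$ with $s_b<s_1$, put $y=(1-s_b/s_1)^{1/4}$ and $\rho=(1-y)/(1+y)$. For a suitable $a$, the variable $\zeta=z(s,a)$ maps this interval onto $[-\rho,\rho]$. Place the nodes at $\zeta_j=\rho\cos[(2j-1)\pi/2n]$. The numerator of $B=\prod_j(\zeta-\zeta_j)/(1-\zeta\zeta_j)$ is then a Chebyshev polynomial. Pairing opposite nodes in the denominator gives

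$$
|B|\le2q^n,\qquad q=\frac{\rho}{2\sqrt{1-\rho^4}}. \tag{19}
$$

For $s_b=1$ GeV² one finds $q=0.0367$. The four parameters $r_0,\gamma_1,\gamma_2,\gamma_3$ therefore reproduce $F/O$ to $10^{-4}$ over the whole K_ℓ3 and K*(892) regions, for every form factor satisfying i)–iv).

### 3.3. Scalar form factor

Section 3.1 applies unchanged to $F_0$ once its modulus has been measured. Until then, one can keep the hypotheses of Refs. [3,4]: no zeros, a known phase below $s_{in}=2.77$ GeV², and $0\le\phi_0\le2\pi$ above. Including its two sum rules, the representation of Ref. [4] is equivalent to

$$
\ln\frac{F_0(s)}{\Omega_0(s)}=\ln F_0(0)+\frac s\pi\int_{s_{in}}^\infty\frac{\phi_0(t)-\pi}{t\,(t-s)}\,dt, \tag{20}
$$

where $\Omega_0$ is the Omnès function with phase $\pi$ above $s_{in}$.

The imaginary part of Eq. (20) is a Poisson integral, smaller than $\pi$ in modulus. Hence $F_0=\Omega_0u^2$ with $\mathrm{Re}\,u>0$. Conversely, every such $u$ gives a phase within the band. Section 3.2 therefore applies with $s_1$ replaced by $s_{in}$:

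$$
F_{0,n}=\Omega_0\,u_+u_-,\qquad|\ln(F_0/F_{0,n})|\le4\,\mathrm{artanh}|B|. \tag{21}
$$

This bound is again optimal in the worst case.

The constants $F_0(0)$, $\lambda_0'$ and $\ln C$ of Ref. [4] correspond to the nodes $0,0,\Delta_{K\pi}$. In the subtracted formula, varying the phase over the band with these constants fixed changes $\ln F_0$ by

$$
\pm\,s^2|s-\Delta_{K\pi}|\int_{s_{in}}^\infty\frac{dt}{t^2(t-\Delta_{K\pi})(t-s)}. \tag{22}
$$

With the same nodes, the error (21) is smaller by a factor 16/3 for $s,\Delta_{K\pi}\ll s_{in}$. At $s=(1.5\text{ GeV})^2$, the end of the range fitted in Ref. [4], it is 0.24 instead of 0.51. If the three constants are moved to the nodes of Eq. (19), then $q=0.103$, and the error is below 0.009 on the whole range $0\le s\le(1.5\text{ GeV})^2$.

## 4. BOUNDS FROM τ → Kπν_τ AND K_ℓ3 DECAYS

### 4.1. Presentation

Take two points $0<c<d<s_a$ in the K*(892) region. The τ spectrum fixes $g$ there, and hence $R_c=R(c)$ and $R_d=R(d)$ through $R=k(1+g)/(1-g)$. By Eq. (6), $R$ is strictly decreasing or constant. We leave the trivial constant case aside, so that $R_c>R_d$. The K_ℓ3 slope fixes

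$$
\sigma=\frac{g'(0)}{g(0)}=\frac{\lambda_+'}{m_\pi^2}-\frac{O'(0)}{O(0)}.
$$

The unknown is $x=R(0)>\sqrt{s_a}$, in terms of which

$$
f_+(0)|V_{us}|=O(0)\,\frac{x-\sqrt{s_a}}{x+\sqrt{s_a}}. \tag{23}
$$

Introduce the slopes

$$
\begin{gathered}
D_0=-R'(0)=\frac{x}{2s_a}-\frac{\sigma\,(x^2-s_a)}{2\sqrt{s_a}},\\
D_c=\frac{x-R_c}{c},\qquad D_d=\frac{x-R_d}{d},\qquad D_{cd}=\frac{R_c-R_d}{d-c}.
\end{gathered} \tag{24}
$$

**Bounds.** *Conditions i)–iv) imply*

$$
D_cD_d\le D_0D_{cd}, \tag{25}
$$

$$
\Big(\frac{s_1}{c}-1\Big)(D_c-D_0)\ge\Big(\frac{s_1}{d}-1\Big)(D_d-D_0). \tag{26}
$$

*Conversely, suppose that*

$$
R_d\ge\frac{(s_a-d)(s_1-c)}{s_1-s_a}\,D_{cd}. \tag{27}
$$

*Then every $x>\sqrt{s_a}$ obeying Eqs. (25) and (26) is realized by a function that satisfies i)–iv) and reproduces the input.*

To prove this, put $d\nu=(1-s_av)\,d\mu$. Equation (6) gives

$$
\frac{R(s)-R(s')}{s'-s}=\int\frac{d\nu(v)}{(1-sv)(1-s'v)}. \tag{28}
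$$

Define the moments $m_j=\int v^j\,d\nu/[(1-cv)(1-dv)]$. Then

$$
\begin{gathered}
D_{cd}=m_0,\qquad D_c=m_0-d\,m_1,\qquad D_d=m_0-c\,m_1,\\
D_0=m_0-(c+d)\,m_1+cd\,m_2.
\end{gathered} \tag{29}
$$

Equation (25) becomes $m_1^2\le m_0m_2$, which is the Cauchy–Schwarz inequality. Equation (26) becomes $m_1\ge s_1m_2$, which holds because $0\le v\le1/s_1$.

For the converse, define the $m_j$ by Eq. (29). The four relations are compatible because $dD_d-cD_c=(d-c)D_{cd}$. Since $m_0>0$, Eq. (25) gives $m_2\ge0$.

If $m_2>0$, place the mass $m_1^2/m_2$ at $v=m_2/m_1\le1/s_1$ and the mass $m_0-m_1^2/m_2\ge0$ at $v=0$. If $m_2=0$, then $m_1=0$, and all the mass is placed at $v=0$. Multiplying this measure by $(1-cv)(1-dv)$ defines $\nu$.

The function $R(s)=x-s\int d\nu/(1-sv)$ reproduces the input. It has the form (6) provided $r_0=R(s_a)\ge0$. This follows from Eqs. (27) and (28), since $(1-cv)/(1-s_av)\le(s_1-c)/(s_1-s_a)$. The proof is complete.

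For $\sigma\ge0$, the allowed values of $x$ form an interval. Indeed, $D_0$ is then concave in $x$, so Eq. (25) is a convex quadratic condition. The difference of the two sides of Eq. (26) has the derivative

$$
\Big(\frac1c-\frac1d\Big)\Big(\frac{s_1}{c}+\frac{s_1}{d}-1-s_1\frac{dD_0}{dx}\Big),
$$

which is positive because $dD_0/dx\le1/2s_a$. Equation (26) is thus a lower bound on $x$.

Equation (25) uses only Eq. (8). It remains valid without iv), and with $M$ taken from the total spectrum, without separating the scalar contribution.

**The inelastic phase.** If $f_+(0)|V_{us}|$ is instead taken from K_ℓ3 decays, the same input bounds $\phi_+$. Equation (28) gives $R(s)=x-sD_0-s^2E(s)$, with

$$
E(s)=\int\frac{v\,d\nu}{1-sv},\qquad G(s)\equiv D_0-(s_1-s)E(s)=\int\frac{(1-s_1v)\,d\nu}{1-sv}. \tag{30}
$$

The Cauchy–Schwarz inequality gives $2E'^2\le EE''$, and likewise for $G$. If either function vanishes identically, $R$ is fixed. Otherwise $1/E$ and $1/G$ are concave.

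For $d<s<s_1$, they therefore lie below the straight lines through their known values at $c$ and $d$. This bounds $E$ from both sides, and Eq. (10) then bounds the phase.

No such bound follows from i)–iii) alone. A conjugate pair of zeros at a distance $\epsilon$ from the inelastic cut, inserted through a Blaschke factor, leaves the modulus on that cut unchanged. It alters the low-energy input by $\mathcal O(\epsilon)$, yet it raises the phase by almost $2\pi$.

### 4.2. Discussion

To compare the methods on identical input, we use the test function

$$
g(s)=\exp\left[-\ell\arctan\frac{k}{\sqrt{\Lambda-s_a}}\right]. \tag{31}
$$

It describes any form factor without zeros whose modulus above $\Lambda$ is overestimated by the constant factor $e^{\pi\ell/2}$. The elastic phase and the resonance shapes drop out.

We take $c=0.64$ and $d=0.91$ GeV², on either side of the K*(892). Then $\sigma=0.24\,\ell$ GeV⁻² and $\theta(s_1)=1.22\,\ell$. For $\ell=1,2,3$, both iv) and Eq. (27) hold. From $g(c)$, $g(d)$ and $\sigma$ we bound $F(0)$ in three ways.

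*Mean-square bound.* This is the method of Refs. [12,13], here with the weight for which it reads $\|g\|_{H^2}\le1$ in the variable $\xi=(1-k)/(1+k)$. Put $g_0=g(0)$, $g_1=4\sigma g_0$ and $h=(g-g_0-g_1\xi)/\xi^2$. Minimal-norm interpolation at $\xi_c=1/4$ and $\xi_d=7/13$ gives

$$
g_0^2+g_1^2+\tfrac{15}{16}h_c^2+\tfrac{120}{169}\big(3h_d-\tfrac{13}{4}h_c\big)^2\le1. \tag{32}
$$

*Best bound from i)–iii).* The upper end is given by Eq. (25). By Eq. (8), the Cauchy–Schwarz argument also applies to the slopes of $R/k^2$, and this gives the lower end. In our examples that end is attained by a positive constant plus one pole just above $s_a$. Both extremal functions have $|F|=M$ on the whole inelastic cut, so no choice of weight can improve this interval.

*Bound from i)–iv).* This is given by Eqs. (25) and (26).

| $\ell$ | Overestimate above Λ | Mean square | Best from i)–iii) | Eqs. (25), (26) |
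|---|---|---|---|---|
| 1 | 4.8 | [−2.4, +3.3] | [−0.35, +0.03] | [−0.08, +0.03] |
| 2 | 23 | [−3.3, +7.3] | [−1.31, +0.12] | [−0.28, +0.12] |
| 3 | 111 | [−5.7, +12.9] | [−3.96, +0.42] | [−0.78, +0.42] |

*Table 1. Allowed deviation of f₊(0)|V_us| from its true value, in per cent, for the test function (31).*

Each entry follows from a quadratic equation. For $\ell=2$, for example, $R_c=1.50251$ and $R_d=1.37760$. Writing $x=1.76280+\epsilon$, the three relevant conditions are

$$
\begin{aligned}
\text{Eq. (25):}&\quad 0.00094-0.739\,\epsilon-1.06\,\epsilon^2\ge0,\\
\text{Eq. (26):}&\quad 0.00800+2.674\,\epsilon+0.25\,\epsilon^2\ge0,\\
\text{slopes of }R/k^2\text{:}&\quad 0.661+48.28\,\epsilon+4.76\,\epsilon^2\ge0.
\end{aligned}
$$

Condition iv) narrows the interval by a factor of about 3.5 in all three cases. Relative to Eq. (32), the gain is a factor of about 15 to 50.

For the phase, take $\ell=2$ and $\sqrt s=1.3$ GeV. From $E(c)=0.04859$ and $E(d)=0.05241$, Eq. (30) gives $0.0678\le E\le0.0794$. Hence $83.3^\circ\le\theta\le85.3^\circ$, while the true value is $83.6^\circ$.

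These intervals measure only the theoretical ambiguity, for exact input and a given $M$. Experimental errors must be propagated in addition, through Eqs. (3) and (24). At the upper end for $\ell=2$, linearizing Eq. (25) gives

$$
\delta\ln g(0)\simeq2.4\,\delta\ln g(c)-2.1\,\delta\ln g(d)-(0.36\text{ GeV}^2)\,\delta\sigma. \tag{33}
$$

Input errors at the per cent level would thus dominate over the last column of Table 1. We have not analysed the measured spectrum or tested iv) on data, and we quote no new value of |V_us|.

## 5. CONCLUSION

We have obtained a complete dispersive representation of the Kπ vector form factor that allows for zeros and needs neither a resonance model nor a band for the high-energy phase. Besides the elastic phase and the measured modulus, it requires an upper bound at high energy and one testable inequality at one energy. Its truncation error is explicit. It gives the exact range of f₊(0)|V_us| allowed by the K_ℓ3 slope and two points of the K*(892) spectrum, and it bounds the inelastic phase from both sides.

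For the scalar form factor, under the usual hypotheses, three parameters keep the uncertainty from the phase band below one per cent up to 1.5 GeV. An angular analysis of τ → Kπν_τ, separating the two moduli, would allow the representation with zeros to be applied to both form factors.
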